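# Nazarov's Inequality for Gaussian Chaos and Berry–Esseen Bounds for High-Dimensional Canonical *U*-Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kolmogorov bounds for the Gaussian chaos approximation of $p$ canonical order-two $U$-statistics, where $p$ may grow exponentially in a power of the sample size $n$. For positive-semidefinite kernels with light tails, the error is $n^{-1/4}$ up to a power of $\log(np)$. No condition is placed on ranks, eigenvalue decay or dependence, and the exponent $1/4$ is optimal. The main tool is a version of Nazarov's anti-concentration inequality for quadratic forms. For signed kernels we find a new phase transition: chaos calibration is valid when the effective ranks exceed a constant multiple of $\log p/\log n$, and below a smaller multiple its size can tend to one. We also show that the known threshold $\log^6p$ for ordinary Gaussian calibration is sharp. A multiplier bootstrap attains the same error bounds.

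## 1 Introduction

Many multiple testing problems compare the largest of $p$ degenerate $U$-statistics with a critical value. Examples are blockwise kernel two-sample tests and screening by measures of dependence. Cai and Hu [2] showed that the natural approximating law is the maximum of a vector of Gaussian quadratic chaoses, and they bounded the error in Lévy distance.

A Lévy bound does not control the size of a test. One also needs to know that the chaos maximum puts little mass on short intervals. For linear statistics this is Nazarov's inequality [5, 16, 18], which underlies the high-dimensional central limit theorem [5, 6, 7, 17]. For quadratic chaos, the general bound in [2] for an interval of length $u$ is $p\sqrt u$, which is uninformative for large $p$.

Existing Kolmogorov bounds that are logarithmic in $p$ therefore restrict the spectrum. For positive-semidefinite (PSD) kernels, [2] obtains the rate $n^{-1/20}$ under bounded rank. It obtains $n^{-1/8}$ away from the lower edge of the support under two-sided polynomial or geometric eigenvalue decay. Decker, Kong and Volgushev [9] treat maxima of Hilbert norms under decay conditions. Imai and Koike [14] treat spectra so diffuse that the target is Gaussian. Scale-free bounds for linear maxima are given in [20], and the concentration of a single quadratic form is studied in [8].

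We remove the spectral restrictions for PSD kernels and determine, up to a factor of two, the effective rank that signed kernels require. An integration by parts bounds the mass of a thin shell weighted by the gradient of the maximum. This reduces anti-concentration to a lower bound on the gradient of each coordinate separately. Convexity gives such a bound for PSD kernels, and the effective rank gives one for signed kernels.

The paper makes four contributions.

1. We prove a Berry–Esseen bound for arbitrary PSD kernels, with the optimal power of $n$ (Theorem 2.1).
2. We extend Nazarov's inequality to quadratic forms. For PSD chaos, $p\sqrt u$ is replaced by $\sqrt u+u\log(ep)$ (Theorem 2.2).
3. We locate the two spectral phase boundaries shown in Table 1 (Theorems 3.1 and 3.2).
4. We prove that a multiplier bootstrap is valid for PSD kernels, and for signed kernels above the first boundary (Theorem 4.1).

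| Minimum effective rank | Chaos approximation | Gaussian approximation |
|---|---|---|
| at most $(4-\kappa)\log p/\log n$ | valid if PSD; can fail if signed | can fail |
| at least $(8+\kappa)\log p/\log n$, and $O(\log^6p)$ | valid | can fail |
| $\gg\log^6p$ | valid | valid [2, 14] |

*Table 1. The three regimes for light-tailed kernels, with $\log p=n^{o(1)}$ and fixed $\kappa>0$.*

Section 2 contains the approximation and anti-concentration theorems, and Section 3 the phase transitions. Section 4 treats the bootstrap and Section 5 gives two applications. All proofs follow Section 6.

## 2 Gaussian chaos approximation

### 2.1 Preliminaries and problem formulation

Let $X_1,\dots,X_n$, $n\ge4$, be independent with law $P$. Let $h_1,\dots,h_p$ be symmetric kernels that are canonical, meaning $\int h_j(x,y)P(dy)=0$. We write $\|\cdot\|_r$ for the norm of $L^r(P)$ or $L^r(P^2)$ and normalize $\|h_j\|_2=1$.

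The integral operator $T_j$ of $h_j$ has eigenvalues $|\lambda_{j1}|\ge|\lambda_{j2}|\ge\cdots$ and orthonormal eigenfunctions $\phi_{ja}$. The kernel is PSD if all $\lambda_{ja}\ge0$. Its effective rank is $r_{4,j}=1/\sum_a\lambda_{ja}^4$, and $r_{4,\min}=\min_jr_{4,j}$.

With $\mathbb G$ an isonormal process on $L^2(P)$, put
$$
W_j=\frac1n\sum_{i<i'}h_j(X_i,X_{i'}),\qquad Q_j=\frac12\sum_a\lambda_{ja}\{\mathbb G(\phi_{ja})^2-1\}.
$$
Up to normalization, these are the statistic and the target of [2]. Let $M_n=\max_jW_j$ and $M_Q=\max_jQ_j$. For $t\in\mathbb R^p$, with inequalities read coordinatewise, define
$$
D(t)=|\mathbb P(W\le t)-\mathbb P(Q\le t)|.
$$
The Kolmogorov distance $d_{\rm K}(M_n,M_Q)$ is at most $\sup_tD(t)$. Our bounds are expressed through
$$
L=\log(enp),\qquad q=16L,\qquad b=\max_j\|h_j\|_q,\qquad \eta=(b^2/n)^{1/4}.
$$
We assume $b<\infty$. Under [2, Assumption 2.1], $b$ is at most a constant times a power of $L$. The constants $c,C$ and those implied by $\lesssim$ are absolute.

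### 2.2 Approximation theory

**Theorem 2.1.** *Suppose that the kernels are PSD.*

*(i) We have*
$$
\sup_{t\in\mathbb R^p}D(t)\lesssim L^5\eta=\frac{\sqrt b\,\log^5(enp)}{n^{1/4}} .
$$

*(ii) We also have $\sup_{t\ge0}D(t)\lesssim L^{9/4}\eta$ and $\sup_{t\in\mathbb R^p}D(t)\lesssim(L^{9/4}\eta)^{1/2}$.*

*(iii) There are a fixed law and a fixed bounded PSD kernel for which, with $p=1$, $\sup_tD(t)\ge cn^{-1/4}$ for all $n\ge4$.*

For uniformly bounded kernels, the approximation is thus valid whenever $\log p=o(n^{1/9})$. This range contains the range $\log p=o(n^{1/10})$ in which [2] obtains the weaker Lévy approximation.

### 2.3 Anti-concentration bounds

Define
$$
\omega(u)=\sup_{t\in\mathbb R^p}\{\mathbb P(Q\le t+u\mathbf 1)-\mathbb P(Q\le t)\},\qquad u>0 .
$$

**Theorem 2.2.**

*(i) Let $z$ be standard Gaussian in $\mathbb R^N$, let $f_1,\dots,f_p$ be convex polynomials of degree at most two, and let $M=\max_jf_j(z)$. For all $s\in\mathbb R$ and $u>0$,*
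$$
\mathbb E\big[|\nabla M|;\ s<M\le s+u\big]\lesssim u\sqrt{\log(ep)}. \tag{2.1}
$$
*In particular, an intersection of $p$ ellipsoids has Gaussian surface area at most $C\sqrt{\log(ep)}$ in every dimension.*

*(ii) For PSD kernels, $\omega(u)\lesssim\sqrt u+u\log(ep)$.*

*(iii) For signed kernels with $r_{4,\min}\ge r\ge1$,*
$$
\omega(u)\lesssim\{p^{2/r}u\log(ep)\}^{r/(r+2)}.
$$

For half-spaces, the surface area bound is Nazarov's theorem and its order is sharp [16, 18]. For one ellipsoid it is due to Kane [15]. The term $\sqrt u$ in (ii) is needed already for one kernel of rank one. The scale $p^{-2/r}$ in (iii) is also correct for fixed integer $r$, because the minimum of $p$ independent $\chi^2_r$ variables has that order.

## 3 Spectral phase transitions

The eigenvalues may now have either sign.

**Theorem 3.1.**

*(i) If $r_{4,\min}\ge r\ge1$, then*
$$
\sup_{t\in\mathbb R^p}D(t)\lesssim\big(p^{2/r}L^{9/4}\eta\big)^{r/(r+2)}.
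$$

*(ii) For arbitrary kernels and every integer $r\ge1$,*
$$
\sup_{t\ge\sqrt r\,\mathbf 1}D(t)\lesssim\big(p^{2/r}L^{17/4}\eta\big)^{r/(r+2)}.
$$

*(iii) For all $n,p$ and every integer $r\ge1$, there are kernels with $r_{4,j}=r$ and $b\lesssim\sqrt L$ such that*
$$
\mathbb P(M_Q>\sqrt r/2)=0,\qquad \mathbb P(M_n>\sqrt r/2)\ge1-\exp\{-p(cn^{-1/4})^r\}.
$$

Let $n,p\to\infty$ with $bL=n^{o(1)}$, and fix $\kappa>0$. By (i), $d_{\rm K}(M_n,M_Q)\to0$ whenever
$$
r_{4,\min}\ge(8+\kappa)\frac{\log p}{\log n}.
$$
By (iii), the distance can tend to one at every integer effective rank at most $(4-\kappa)\log p/\log n$. In that example, the test based on exact chaos quantiles has size tending to one at every nominal level.

When $p$ is polynomial in $n$, a large constant effective rank therefore suffices. Part (ii) adds that, whatever the spectra, failure is confined to thresholds of order at most $1+\sqrt{\log p/\log n}$. Part (iii) shows that this order is attained.

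Let $Z$ be the centered Gaussian vector with the covariance of $Q$. By [2, Theorem 3.1], $d_{\rm K}(M_Q,\max_jZ_j)\to0$ if $r_{4,\min}/\log^6p\to\infty$. This condition cannot be weakened.

**Theorem 3.2.** *For every $K>0$ there is a sequence of families of PSD kernels with $p\to\infty$, $b\lesssim\sqrt L$ and $r_{4,\min}\ge K\log^6p$, along which $\liminf d_{\rm K}(M_Q,\max_jZ_j)>0$.*

## 4 Multiplier bootstrap

### 4.1 Construction

We apply the wild bootstrap of Dehling and Mikosch [10] with common signs. Let $\xi_1,\dots,\xi_n$ be independent Rademacher variables, independent of the data. Put
$$
W_j^\#=\frac1n\sum_{i<i'}\xi_i\xi_{i'}h_j(X_i,X_{i'}),\qquad
\hat a_j^2=\frac1{\lfloor n/2\rfloor}\sum_{i\le n/2}h_j(X_{2i-1},X_{2i})^2 .
$$
The scale estimator is that of [2]. Let $\hat M=\max_jW_j/\hat a_j$ and $\hat M^\#=\max_jW_j^\#/\hat a_j$, where a ratio is set to zero if $\hat a_j=0$. The test rejects when $\hat M$ exceeds $\hat c_\alpha$, the conditional $(1-\alpha)$-quantile of $\hat M^\#$. It is invariant under positive rescaling of each kernel, and it uses neither eigenvalues nor diagonal values.

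### 4.2 Bootstrap validity

Write $\mathbb P^\#$ for probability given the data.

**Theorem 4.1.** *For PSD kernels let $\mathcal E_n=\min\{L^5\eta,(L^{9/4}\eta)^{1/2}\}$. For signed kernels let $\mathcal E_n$ be the bound in Theorem 3.1(i). With probability at least $1-C/n$,*
$$
\sup_{s\in\mathbb R}|\mathbb P^\#(\hat M^\#\le s)-\mathbb P(M_Q\le s)|\lesssim\mathcal E_n .
$$
*Moreover, $|\mathbb P(\hat M>\hat c_\alpha)-\alpha|\lesssim\mathcal E_n$ for all $\alpha\in(0,1)$. For PSD kernels and $\alpha$ below an absolute constant, the size error is also at most $CL^{9/4}\eta$.*

## 5 Statistical applications

### 5.1 Two-sample testing via maximum MMD

Let $X=(U,V)$, where $U$ and $V$ are independent draws from two populations. For block $j$, let $\varphi_j$ be a feature map into the unit ball of a separable Hilbert space. Set
$$
h_j(X,X')=\langle\varphi_j(U)-\varphi_j(V),\varphi_j(U')-\varphi_j(V')\rangle ,\qquad a_*=\min_j\|h_j\|_2>0 .
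$$
The $j$th hypothesis is $\mathbb E\varphi_j(U)=\mathbb E\varphi_j(V)$. Reject it when $W_j/\hat a_j>\hat c_\alpha$.

**Corollary 5.1.** *The family-wise error rate is at most $\alpha+CL^5(na_*^2)^{-1/4}$. Under the global null it differs from $\alpha$ by at most $CL^5(na_*^2)^{-1/4}$.*

The populations, block dimensions and kernels are arbitrary. The corresponding result in [2, Corollary 5.4] concerns the Gaussian kernel on univariate normal data.

### 5.2 Kernels of higher order

Let $U_1,\dots,U_p$ be $U$-statistics of order $m\ge2$ with symmetric kernels bounded by one. Suppose that the first Hoeffding projections vanish, and that the second projections are PSD with norms $a_j\ge a_*>0$. Let $Q$ be the chaos of the normalized second projections.

**Corollary 5.2.** *With $\tilde W_j=(n-1)(U_j-\mathbb EU_j)/\{m(m-1)a_j\}$,*
$$
\sup_t|\mathbb P(\tilde W\le t)-\mathbb P(Q\le t)|\le C_mL^5(na_*^2)^{-1/4}.
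$$

This covers Hoeffding's $D$ and the Bergsma–Dassios $\tau^*$ for continuous margins. Their maxima were studied under mutual independence in [11]. Here only the two variables within each tested pair need be independent.

## 6 Concluding remarks

Simultaneous inference with PSD kernels needs no spectral assumption. For signed kernels, the effective rank required is of order $\log p/\log n$.

Three questions remain open. We have not closed the gap between the constants 4 and 8. We do not claim that the powers of $L$ are optimal. Finally, the lower bound $n^{-1/4}$ occurs at the lower edge of the support. The error at a fixed upper quantile may be smaller, as the rate $n^{-1/2}$ for linear statistics [7, 17] suggests.

## Supplementary material: proofs

Following [2], we first reduce to a finite sample space. Condition the kernels on $\mathcal A_N\otimes\mathcal A_N$, where the finite $\sigma$-fields $\mathcal A_N$ increase and the kernels are measurable in the limit. Then renormalize.

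This preserves symmetry, canonicality and positivity. The quantities $b$ and $r_{4,j}$ converge, and $W,W^\#,Q$ converge in $L^2$. Each $Q_j$ is atomless. Hence bounds at $t$ and at $t+s\mathbf 1$, $s\downarrow0$, pass to the limit by the portmanteau theorem. For conditional laws, use an almost surely convergent subsequence.

We may therefore regard $L^2(P)$ as a Euclidean space with standard Gaussian vector $z$. Then
$$
Q_j=\tfrac12(\langle z,T_jz\rangle-\operatorname{tr}T_j),\qquad\nabla Q_j=T_jz .
$$
For a vector field $v$, put $\delta(v)=\langle z,v\rangle-\operatorname{div}v$, so that $\mathbb E\langle\nabla F,v\rangle=\mathbb EF\delta(v)$. Since $\mathbb EQ_j=0$, $\mathbb EQ_j^2=1/2$ and $\mathbb EQ_j^4\le15/4$, there is an absolute $c_0>0$ with $\mathbb P(\pm Q_j\ge c_0)\ge c_0$.

### A Anti-concentration

**Lemma A.1.** *Let $f_1,\dots,f_p$ be polynomials and $M=\max_jf_j(z)$. Let $V(y)=y$, or $V(y)=y/(\epsilon^2+|y|^2)^{1/2}$ with $\epsilon>0$. Then*
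$$
\mathbb E[\langle\nabla M,V(\nabla M)\rangle;\ s<M\le s+u]\le u\,\mathbb E\max_j\{\delta(V(\nabla f_j))\}_+ .
$$

For linear $f_j$ and $V(y)=y$, this is an inequality of the type proved in [4].

*Proof.* We may take the $f_j$ distinct, so ties have probability zero. Put $V_j=V(\nabla f_j)$ and $\pi_j=e^{\beta f_j}/\sum_le^{\beta f_l}$ with $\beta>0$. As $V$ is the gradient of a convex function,
$$
\sum_j\langle\nabla\pi_j,V_j\rangle=\frac\beta2\sum_{j,l}\pi_j\pi_l\langle\nabla f_j-\nabla f_l,V_j-V_l\rangle\ge0 .
$$
Let $\chi(x)=\min\{(x-s)_+,u\}$. Integration by parts gives
$$
\mathbb E\,\chi'(M)\sum_j\pi_j\langle\nabla M,V_j\rangle\le\sum_j\mathbb E\langle\nabla(\chi(M)\pi_j),V_j\rangle=\mathbb E\,\chi(M)\sum_j\pi_j\delta(V_j).
$$
Let $\beta\to\infty$ and use dominated convergence. ∎

**Lemma A.2.** *Let $f(z)=\text{const}+\sum_a(\lambda_az_a^2/2+\beta_az_a)$, with $v_a=\lambda_a^2+\beta_a^2$ nonincreasing and padded by zeros. Let $k\ge1$ and $s_k^2=kv_k+\sum_{a>k}v_a$. Outside an event of probability $3e^{-ck}$,*
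$$
\sum_{a\le k}z_a^2\le Ck,\qquad|\nabla f|\ge cs_k,\qquad\sum_{a>k}\{\lambda_a(z_a^2-1)+\beta_az_a\}\le C\sqrt k\,s_k .
$$

*Proof.* The first and third bounds follow from Bernstein's inequality. For the second, assume $v_k>0$. The events $E_a=\{(\lambda_az_a+\beta_a)^2\ge v_a\}$ are independent, and each has probability at least $\mathbb P(z_1\ge1)>1/7$. Also
$$
|\nabla f|^2/v_k\ge\sum_a\min(v_a/v_k,1)\mathbf 1_{E_a}.
$$
The right side has mean at least $s_k^2/(7v_k)\ge k/7$. Apply Chernoff's bound. ∎

**Proof of Theorem 2.2(i).** Diagonalize $f=f_j$ as in Lemma A.2, so that $\lambda_a\ge0$. With $R=(\epsilon^2+|\nabla f|^2)^{1/2}$,
$$
R\operatorname{div}(\nabla f/R)\ge\sum_a\lambda_a-\max_a\lambda_a\ge\sum_{a>k}\lambda_a-\sqrt{v_k}.
$$
On the event of Lemma A.2 it follows that
$$
R\,\delta(\nabla f/R)\le\Big(\sum_{a\le k}z_a^2\Big)^{1/2}|\nabla f|+C\sqrt k\,s_k\lesssim\sqrt k\,|\nabla f| .
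$$
Thus $\mathbb P(\delta(\nabla f/R)>C\sqrt k)\le3e^{-ck}$ for every $k$. The expected maximum in Lemma A.1 is therefore $O(\sqrt{\log(ep)})$. Letting $\epsilon\downarrow0$ proves (2.1).

By the coarea formula, (2.1) bounds the average Gaussian perimeter of $\{M\le s\}$ over $0<s<u$. Let $u\downarrow0$ and use lower semicontinuity of the perimeter. ∎

**Proof of Theorem 2.2(ii).** Assume $u\le1$ and put $M=\max_j(Q_j-t_j)$. Splitting the coordinates into two groups, it suffices to bound $\mathbb P(0<M\le u)$ in the following two cases.

*Case 1: all $t_j\ge-c_0/2$.* By convexity, the sets $\{Q_j\ge t_j,|\nabla Q_j|\le g\}$ and $\{Q_j\le-c_0\}$ are at distance at least $c_0/(2g)$. By Gaussian concentration, the product of the measures of two sets at distance $d$ is at most $e^{-d^2/4}$. With (2.1) this gives
$$
\mathbb P(0<M\le u)\lesssim u\sqrt{\log(ep)}/g+p\,e^{-c_0^2/(16g^2)} .
$$
Taking $g^{-2}=C\log(ep/u)$ yields
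$$
\mathbb P(0<M\le u)\lesssim u\log(ep/u)\lesssim u\log(ep)+\sqrt u. \tag{A.1}
$$

*Case 2: all $t_j\le0$.* We use random rotations, as in [15]. Let $z'$ be an independent copy of $z$. Let $E$ be the set of $(z,z')$ such that $0<M(z)\le u$ and the first maximizing index $j$ satisfies
$$
Q_j(z')\ge c_0,\qquad\langle T_jz,z'\rangle\ge0 .
$$
The symmetry $z'\mapsto-z'$ gives $\mathbb P(E)\ge(c_0/2)\mathbb P(0<M\le u)$.

Put $z_\theta=z\cos\theta+z'\sin\theta$ and $z'_\theta=-z\sin\theta+z'\cos\theta$. Then
$$
Q_j(z_\theta)=Q_j(z)\cos^2\theta+\langle T_jz,z'\rangle\sin\theta\cos\theta+Q_j(z')\sin^2\theta .
$$
So on $E$ we have $M(z_\theta)\ge c_0\sin^2\theta$ for $0\le\theta\le\pi/2$. Consequently, for every $(z,z')$, the set of $\theta\in[0,\pi/2]$ with $(z_\theta,z_\theta')\in E$ has diameter at most $(\pi/2)\sqrt{u/c_0}$. Rotation invariance and Fubini's theorem give $\mathbb P(E)\le\sqrt{u/c_0}$. ∎

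**Proof of Theorem 2.2(iii).** We have $\delta(\nabla Q_j)=2Q_j$ and $\mathbb E\max_j|Q_j|\lesssim\log(ep)$. Lemma A.1 with $V(y)=y$ gives, for $M=\max_j(Q_j-t_j)$ and $g>0$,
$$
\mathbb P(0<M\le u)\le\frac{Cu\log(ep)}{g^2}+\sum_j\mathbb P(Q_j\ge t_j,\ |\nabla Q_j|\le g). \tag{A.2}
$$
The function $x^{-1}\log(1+2sx)=\int_0^{2s}(1+vx)^{-1}dv$ is convex and decreasing in $x$. Jensen's inequality with weights $\lambda_{ja}^2$ therefore gives
$$
\sum_a\log(1+2s\lambda_{ja}^2)\ge r\log(1+2s/r).
$$
Hence, with $s=r/(2g^2)$,
$$
\mathbb P(|\nabla Q_j|\le g)\le e^{sg^2}\mathbb Ee^{-s|\nabla Q_j|^2}\le e^{sg^2}(1+2s/r)^{-r/2}\le(eg^2)^{r/2}.
$$
In (A.2) choose $eg^2=p^{-2/r}\{p^{2/r}u\log(ep)\}^{2/(r+2)}$. ∎

### B A comparison with coordinate-dependent widths

Put $\varepsilon=\eta^2=b/\sqrt n$. We may assume that $L^{9/4}\eta$ is below a small absolute constant, since otherwise the asserted upper bounds are trivial.

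**Conventions.** Write $\zeta\prec\zeta'$ if, for every $K$, there is $C_K$ with $\mathbb P(|\zeta|>C_K\zeta')\le(np)^{-K}$. By Markov's inequality, this holds for deterministic $\zeta'$ if $\|\zeta\|_{L^r}\lesssim\zeta'$ for some $r\ge L$.

Every quantity integrated below has a second moment bounded by a fixed power of $np$. By Cauchy–Schwarz, we can fix $K$ so that the exceptional events contribute at most $n^{-10}$ in $L^1$ to each estimate. A large absolute constant $A\ge1$ is chosen afterwards. Implied constants in this section do not depend on $A$.

We use two standard moment inequalities for $r\ge2$. Independent centered real variables satisfy the Marcinkiewicz–Zygmund bound
$$
\Big\|\sum d_i\Big\|_{L^r}\lesssim\sqrt r\,\Big(\sum\|d_i\|_{L^r}^2\Big)^{1/2}.
$$
Hilbert-valued martingale differences satisfy [19, Theorem 4.1]
$$
\Big\|\sum d_i\Big\|_{L^r}\lesssim\sqrt r\,\Big\|\Big(\sum\mathbb E_{i-1}|d_i|^2\Big)^{1/2}\Big\|_{L^r}+r\big\|\max_i|d_i|\big\|_{L^r}. \tag{B.1}
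$$
For $r\ge L$, the last norm is at most $e\max_i\|d_i\|_{L^r}$. Finally, Hölder's inequality gives
$$
\|y\|_2\le\sigma,\quad\|y\|_q\le B,\quad B/\sigma\lesssim n\quad\Longrightarrow\quad\|y\|_4\le\sqrt{B\sigma}\,(B/\sigma)^{1/(q-2)}\lesssim\sqrt{B\sigma}. \tag{B.2}
$$

**Hybrid statistics.** We treat two cases together. For $W$, all $\xi_i$ equal one and $\mathcal F_m$ is trivial. For $W^\#$, the $\xi_i$ are Rademacher and $\mathcal F_m=\sigma(X_1,\dots,X_m)$. Define
$$
y_j=n^{-1/2}\sum_{i\le m}\xi_ih_j(\cdot,X_i),\qquad Y_j=y_j+\sqrt\tau\,T_jz,
$$
$$
H_j(m,\tau)=\frac1n\sum_{i<i'\le m}\xi_i\xi_{i'}h_j(X_i,X_{i'})+\sqrt\tau\langle y_j,z\rangle+\tau Q_j(z).
$$
Then $\nabla H_j=\sqrt\tau\,Y_j$. The vectors $H^{(m)}=H(m,1-m/n)$ run from $Q$ to $W$ or $W^\#$.

For $m<n$, set $\tau=1-(m+1)/n$ and $H=H(m,\tau)$. Let $z'$ be an independent copy of $z$, and put
$$
\Delta_j=\frac{\xi_{m+1}Y_j(X_{m+1})}{\sqrt n},\qquad\Delta_j'=\frac{\langle Y_j,z'\rangle}{\sqrt n}+\frac{Q_j(z')}n .
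$$
Then $H^{(m+1)}=H+\Delta$. Given $\mathcal F_m$, the vector $H^{(m)}$ has the law of $H+\Delta'$.

Let $\ell_j(x)=\|h_j(x,\cdot)\|_2$. Then $\ell_j^2=\sum_a\lambda_{ja}^2\phi_{ja}^2$, $\|\ell_j\|_q\le b$, and $(T_jz)(x)\sim N(0,\ell_j(x)^2)$. The moment inequalities give
$$
(\mathbb E\|y_j\|_q^q)^{1/q}\lesssim\sqrt L\,b,\qquad(\mathbb E\|y_j\|_2^q)^{1/q}\lesssim\sqrt L,\qquad\Delta_j\prec\sqrt L\,\varepsilon,\qquad\Delta'_j\prec L\varepsilon. \tag{B.3}
$$

**Two choices of widths.** Fix $t\in\mathbb R^p$. Fix $k=\lceil CL\rceil$ so that the exceptional probability in Lemma A.2 is at most $1/(np)$. For a set $I_j$ of indices, put
$$
\bar h_j=h_j-\sum_{a\in I_j}\lambda_{ja}\phi_{ja}\otimes\phi_{ja},\qquad\sigma_j=\|\bar h_j\|_2,\qquad\psi_j=\sum_{a\in I_j}\lambda_{ja}\phi_{ja}^2,\qquad\mu_j=\tfrac12\int\psi_j\,dP .
$$
A bar on any other symbol means that it is built from $\bar h_j$. We use one of the following choices.

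* **(G)** For arbitrary kernels, $I_j=\emptyset$ and $u_j=AL^{5/4}\eta$.
* **(P)** For PSD kernels, $I_j=\{a\le k:\lambda_{ja}\ge\varepsilon\}$ and
$$
\rho=(20AL^{11/4}\eta)^2,\qquad\gamma_j=(t_j+\mu_j)_++\sigma_j+\rho,\qquad u_j=AL^{7/4}\eta\sqrt{\gamma_j}.
$$

Under (P), $10Lu_j=\sqrt{\rho\gamma_j}/2\le\gamma_j/2$. The width shrinks as the threshold approaches the lower edge of the support.

In both cases $u_j\ge AL^{5/2}\varepsilon$. For $a\in I_j$, the bound $\lambda_{ja}|\phi_{ja}|\le\ell_j$ and (B.2) give $\|\phi_{ja}\|_4^2\lesssim b/\lambda_{ja}$. Hence $\|\psi_j\|_2\lesssim Lb$.

Define
$$
S_{ja}=n^{-1/2}\sum_{i\le m}\xi_i\phi_{ja}(X_i)+\sqrt\tau\langle\phi_{ja},z\rangle,
$$
$$
N_j=\sum_{a\in I_j}\lambda_{ja}|S_{ja}|\,\|\phi_{ja}\|_4+\|\bar y_j\|_4+\sqrt L\,\|\bar\ell_j\|_4,\qquad\nu=A^{-1}n^{1/4}L^{-3/4}.
$$

**Lemma B.1.** *We have $\|Y_j\|_4\prec N_j$ and*
$$
\delta(Y_jY_l)=R_{jl}-\sqrt\tau\{\langle\psi_j,Y_l\rangle+\langle\psi_l,Y_j\rangle\},\qquad R_{jl}\prec\sqrt L\,N_jN_l,
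$$
*where $Y_jY_l\in L^2(P)$ is the pointwise product.*

*Proof.* Condition on the data and the signs, and write
$$
Y_j=\sum_{a\in I_j}\lambda_{ja}S_{ja}\phi_{ja}+\bar y_j+\sqrt\tau\,\bar T_jz .
$$
Minkowski's inequality gives $\|\bar T_jz\|_4\prec\sqrt L\|\bar\ell_j\|_4$, which proves the first claim.

Expand $Y_jY_l$ and move the scalars $S_{ja},S_{la}$ outside $\delta$, using $\delta(Fv)=F\delta(v)-\langle\nabla F,v\rangle$. Since $\nabla S_{ja}=\sqrt\tau\phi_{ja}$, the correction terms add up to the displayed inner products.

What remains is a sum of these scalar coefficients times terms $\delta(yy')$. Each of $y,y'$ is either constant in $z$ or of the form $\bar Tz$. If $d\in\{0,1,2\}$ of them are of the second kind, then $\delta(yy')$ is a polynomial of degree at most $d+1$. For a polynomial field $v$ of degree at most two,
$$
\mathbb E\delta(v)^2\le\mathbb E|v|^2+\mathbb E\|\nabla v\|_{\rm HS}^2\le3\mathbb E|v|^2 .
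$$
Gaussian hypercontractivity thus gives $\delta(yy')\prec L^{(d+1)/2}(\mathbb E_z\|y\|_4^4\,\mathbb E_z\|y'\|_4^4)^{1/4}$. Use $\mathbb E\|\bar Tz\|_4^4=3\|\bar\ell\|_4^4$ and sum the terms. ∎

**Lemma B.2.** *Under (G) or (P), $N_j\mathbf 1\{H_j\le t_j+10Lu_j\}\prec\nu u_j$.*

*Proof.* Under (G), (B.2) and (B.3) give $N_j\prec\sqrt{bL}=\nu u_j$.

Under (P), drop the index $j$. Note that $\nu u=L\sqrt{b\gamma}$ and $\gamma\ge L^5\varepsilon$. Let $S^0=(n^{-1/2}\sum_{i\le m}\xi_i\phi_a(X_i))_{a\in I}$. We have $\sum_{a\in I}\phi_a^2\le\ell^2/\varepsilon^2$ and $\bar\ell\le\ell$. Therefore (B.1) yields
$$
\||S^0|\|_{L^q}\lesssim L,\qquad(\mathbb E\|\bar y\|_2^q)^{1/q}\lesssim\sqrt L\sigma+L\varepsilon\lesssim\sqrt L\gamma .
$$
Since $|\bar y|\le|y|+\ell|S^0|$, we also have $(\mathbb E\|\bar y\|_q^q)^{1/q}\lesssim Lb$. By (B.2), the last two terms of $N$ are $\prec L\sqrt{b\gamma}$.

The first term of $\bar H$ is a martingale with increments $n^{-1/2}\xi_i\bar y(X_i)$, where $\bar y$ uses the first $i-1$ observations. By (B.1) and the preceding bounds, it is $\prec L\gamma+L^2\varepsilon$. The two Gaussian terms of $\bar H$ are $\prec\sqrt L\|\bar y\|_2+L\sigma$. Hence $\bar H\prec L\gamma$.

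Next, $0\le\psi\le\ell^2/\varepsilon$ and $\|\psi\|_2\lesssim Lb$. So (B.1) with $r=q/2$ gives $n^{-1}\sum_{i\le m}\{\psi(X_i)-2\mu\}\prec L^{3/2}\varepsilon$. Because $\xi_i^2=1$,
$$
\sum_{a\in I}\lambda_aS_a^2=2H-2\bar H+\frac1n\sum_{i\le m}\psi(X_i)+2\tau\mu .
$$
On $\{H\le t+\gamma/2\}$ the left side is therefore $\prec L\gamma$. By Cauchy–Schwarz, the first term of $N$ is at most $C(bk\sum_{a\in I}\lambda_aS_a^2)^{1/2}$, which is $\prec L\sqrt{b\gamma}$ on that event. ∎

Put $\Lambda(x)=\max_j(x_j-t_j)/u_j$ and $\Omega(s)=\mathbb P(|\Lambda(Q)|\le s)$.

**Proposition B.3.** *For a sufficiently large absolute constant $A$, under (G) or (P),*
$$
D(t)\lesssim\sum_{i=1}^{\lceil L\rceil}4^{-i}\Omega(5i)+\frac1n .
$$
*With probability at least $1-Cn^{-2}$, the same bound holds for $|\mathbb P^\#(W^\#\le t)-\mathbb P(Q\le t)|$.*

The proof adapts three devices from the linear theory: soft-maximum smoothing [3], recursion on boundary probabilities [6], and integration by parts in the cubic term [7].

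*Proof. Step 1: smoothing.* Let $\chi$ be a fixed smooth nonincreasing function, equal to one on $(-\infty,1/2]$ and zero on $[1,\infty)$. For an integer $s$ with $|s|\le5L+1$, define
$$
f(x)=f_s(x)=\chi\Big(\frac1{2L}\log\sum_je^{2L(x_j-t_j)/u_j}-s\Big).
$$
Then $\mathbf 1\{\Lambda\le s\}\le f_s\le\mathbf 1\{\Lambda\le s+1\}$. For $J=(j_1,\dots,j_d)$ with $1\le d\le4$, there are functions $U_J\ge0$ such that
$$
u_{j_1}\cdots u_{j_d}|\partial_Jf(x+x')|\le U_J(x)\quad\text{whenever }\max_j|x_j'|/u_j\le1/L,
$$
$$
\sum_JU_J(x)\lesssim L^{d-1}\mathbf 1\{|\Lambda(x)-s|\le2\}. \tag{B.4}
$$
Indeed, the derivatives are bounded by $CL^{d-1}$ times sums of products of soft-maximum weights, of bounded total mass over $J$. Such a shift changes each weight by a factor at most $e^4$.

For large $A$, (B.3) shows that $\Delta$ and $\Delta'$ are shifts of this size outside the exceptional events. Put
$$
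G_m=\mathbb E[f(H^{(m)})\mid\mathcal F_m],\qquad B=\{|\Lambda(H)-s|\le2\},\qquad\pi_m=\mathbb P(B\mid\mathcal F_m).
$$
On $B$, the indicator in Lemma B.2 equals one for every $j$.

*Step 2: one replacement.* Expand $f(H+\Delta)$ and $f(H+\Delta')$ to third order, and integrate over $X_{m+1}$, $\xi_{m+1}$ and $z'$. Both increments are centered. Their covariances differ by $\mathbb EQ_jQ_l/n^2$.

On $B$ and outside the exceptional events, $\Delta_j/u_j$ and the linear part of $\Delta'_j/u_j$ have conditional $L^4$ norms $O(\kappa_1)$. The quadratic part has norm $O(\kappa_2)$. Here
$$
\kappa_1=\nu/\sqrt n=A^{-1}n^{-1/4}L^{-3/4},\qquad\kappa_2=A^{-1}n^{-1/2}L^{-5/2}.
$$
In the third moments of $\Delta'$, terms with an odd number of linear factors vanish. By (B.4) and Hölder's inequality, all terms of the difference except the cubic term in $\Delta$ contribute at most
$$
C\{L\kappa_2^2+L^2(\kappa_1^2\kappa_2+\kappa_2^3)+L^3(\kappa_1^4+\kappa_2^4)\}\mathbf 1_B\lesssim\frac{\mathbf 1_B}{An}.
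$$

The cubic term vanishes for the bootstrap. For $W$ it equals $n^{-3/2}\Gamma/6$, where
$$
\Gamma=\sum_{j,l,l'}\partial_{jll'}f(H)\langle Y_jY_l,Y_{l'}\rangle .
$$
If $\tau>0$, integrate by parts in $z$, apply Lemma B.1, and integrate the correction terms by parts again:
$$
\sqrt\tau\,\mathbb E_z\Gamma=\mathbb E_z\sum_{j,l}\partial_{jl}f(H)\delta(Y_jY_l)=\mathbb E_z\Big[\sum_{j,l}\partial_{jl}f(H)R_{jl}-2\sum_j\partial_jf(H)\langle\psi_j,z\rangle\Big].
$$
The expression in brackets is
$$
\prec\big(L^{3/2}\nu^2+L^{3/2}b/\min_ju_j\big)\mathbf 1_B\lesssim A^{-1}\sqrt n\,\mathbf 1_B .
$$
If $\tau=0$, use $n^{-3/2}\Gamma\prec L^2\kappa_1^3\mathbf 1_B\le A^{-1}n^{-1/2}\mathbf 1_B$. In all cases,
$$
|\mathbb E[G_{m+1}-G_m\mid\mathcal F_m]|\le\frac{C\pi_m}{A\sqrt{n(n-m)}}+e_m,\qquad e_m\ge0,\quad\mathbb Ee_m\lesssim n^{-10}. \tag{B.5}
$$

*Step 3: the bootstrap martingale.* For $W^\#$, the difference $G_{m+1}-\mathbb E[G_{m+1}\mid\mathcal F_m]$ is the conditional centering of
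$$
\zeta_m=\mathbb E\big[\tfrac12f(H+\Delta)+\tfrac12f(H-\Delta)-f(H)\mid\mathcal F_{m+1}\big].
$$
Delete the exceptional events inside this expectation. The integrand is then at most $\sum_{j,l}U_{jl}(H)|\Delta_j\Delta_l|/(u_ju_l)$ in absolute value. By (B.3), Lemmas B.1 and B.2, and Minkowski's inequality,
$$
|\zeta_m|\lesssim\frac{\pi_m}{A^2L^3},\qquad\mathbb E[\zeta_m^2\mid\mathcal F_m]^{1/2}\lesssim L\kappa_1^2\pi_m=\frac{\pi_m}{A^2\sqrt{nL}} .
$$

Freedman's inequality [12] applies to a martingale with increments bounded by $R$ and predictable variation at most $v$. It bounds the probability that the absolute value ever reaches $a$ by $2\exp\{-a^2/(2v+2Ra)\}$.

For each dyadic $x\in[n^{-2},1]$, stop our martingale at the first $m$ with $\pi_m>x$. The stopped martingale exceeds $x/A$ in absolute value with probability at most $2e^{-cAL}$. Take a union bound over $x$ and sum (B.5). Outside an event of probability $Cn^{-2}$, simultaneously for all $s$ under consideration,
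$$
\max_m|G_m-G_0|\le\frac CA\max_m\mathbb P(|\Lambda(H^{(m)})-s|\le3\mid\mathcal F_m)+Cn^{-2}. \tag{B.6}
$$
Here we also used that $|\Lambda(H+\Delta')-\Lambda(H)|\le1$ outside the exceptional events. For $W$, (B.6) is deterministic and follows from (B.5) without any martingale.

*Step 4: recursion.* Let $F_m(s)=\mathbb P(\Lambda(H^{(m)})\le s\mid\mathcal F_m)$. Let $D_i$ be the maximum of $|F_m(s)-F_0(s)|$ over $m\le n$ and integers $|s|\le5i$.

Apply (B.6) to $f_s$ and $f_{s-1}$. In both cases the boundary probability is at most
$$
F_m(s+3)-F_m(s-5)\le\Omega(5i+5)+2D_{i+1}.
$$
Choose $A$ so that $C/A\le1/8$. Then
$$
D_i\le2\Omega(5i+5)+\tfrac14D_{i+1}+Cn^{-2},\qquad0\le i<\lceil L\rceil .
$$
Iterate, using $D_{\lceil L\rceil}\le1$ and $4^{-L}\le1/n$. The quantity to be bounded is at most $D_0$. ∎

### C Proofs of the approximation theorems

**Proof of Theorems 2.1(ii) and 3.1(i).** Use Proposition B.3 with choice (G), so that $u=AL^{5/4}\eta$. We have $\Omega(5i)\le\omega(10iu)$, and Theorem 2.2(ii) and (iii) give the two bounds that are uniform in $t$. For PSD kernels and $t\ge0$, we may assume $10Lu\le c_0/2$. Then (A.1) gives $\Omega(5i)\lesssim iuL$. ∎

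**Proof of Theorem 3.1(ii).** We claim that, for every $g>0$,
$$
\mathbb P(Q_j\ge\sqrt r-1/8,\ |\nabla Q_j|\le g)\le(CLg)^r+\frac1{np}. \tag{C.1}
$$
If $|\lambda_{jr}|\ge1/(2k)$, the event forces $r$ independent standard normals into $[-2kg,2kg]$. This proves (C.1) in that case.

Otherwise $\sum_{a\le k}|\lambda_{ja}|\le\sqrt r+1/2$. On the event of Lemma A.2,
$$
2Q_j\le C\sqrt k\,|\nabla Q_j|+\sqrt r+1/2 .
$$
There, $Q_j\ge\sqrt r-1/8$ implies $|\nabla Q_j|\ge c/\sqrt L$. This proves (C.1) for $g<c/\sqrt L$, and for larger $g$ it is trivial.

Use choice (G), and assume without loss of generality that $10Lu\le1/8$. Insert (C.1) in (A.2) and optimize over $g$ to get
$$
\Omega(5i)\lesssim(p^{2/r}iuL^3)^{r/(r+2)}+1/n .
$$
Apply Proposition B.3. ∎

**Proof of Theorem 2.1(i).** Use choice (P). It suffices to prove $\Omega(10L)\lesssim L^{9/4}\sqrt\rho+1/n$. Put
$$
M=\max_j\frac{Q_j-t_j}{\gamma_j},\qquad\gamma_*=\min_j\gamma_j,\qquad\theta=\tfrac12\sqrt{\rho/\gamma_*}\le\tfrac12 .
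$$
Then $\Omega(10L)\le\mathbb P(|M|\le\theta)$. The pointwise estimates below hold for all $j$ outside an event of probability $C/n$. In particular, $|\bar Q_j|\lesssim L\sigma_j$ and $|\bar T_jz|\lesssim\sqrt L\sigma_j$.

*The shell lies in a slab.* There is a deterministic unit vector $e$ such that $M\le1/2$ implies
$$
|\langle z,e\rangle|\le w:=CL^{3/4}\sqrt{\gamma_*}.
$$
To see this, take $j$ with $\gamma_j=\gamma_*$. If $\sigma_j\ge1/2$, then $\gamma_*\ge1/2$ and any $e$ will do. Otherwise $1\in I_j$ and $\lambda_{j1}\ge1/(2\sqrt k)$. Then $e=\phi_{j1}$ works, because
$$
\lambda_{j1}\langle z,e\rangle^2\le2(Q_j+\mu_j-\bar Q_j)\lesssim L\gamma_* .
$$

*A weighted gradient is large on the shell.* Let $\nabla'$ be the gradient along $e^\perp$, and put $g_j=w|\partial_eQ_j|+|\nabla'Q_j|$. The $a$th singular value of $(I-e\otimes e)T_j$ is at least $\lambda_{j,a+1}$. Lemma A.2, applied to these singular values, gives $|\nabla'Q_j|^2\gtrsim\sum_{a>k}\lambda_{ja}^2$. Hence
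$$
\sigma_j\lesssim g_j+\sqrt L\,\varepsilon .
$$
Let $\Pi_j$ project onto the span of $e$ and $\{\phi_{ja}:a\in I_j\}$, so that $|\Pi_jz|\lesssim\sqrt L$. In the slab,
$$
2(Q_j+\mu_j)=\langle\Pi_jz,\nabla Q_j\rangle-\langle\Pi_jz,\bar T_jz\rangle+2\bar Q_j\lesssim\sqrt L\,g_j+L\sigma_j .
$$
If $|M|\le\theta$ and $j$ attains the maximum, then $Q_j\ge t_j-\gamma_j/2$. By the definition of $\gamma_j$,
$$
\gamma_j/2\le(Q_j+\mu_j)_++\sigma_j+\rho\lesssim Lg_j+\rho .
$$
Dividing by $\gamma_j$, we obtain on the shell, up to a null set,
$$
1\lesssim L\big(w|\partial_eM|+|\nabla'M|\big)+\rho/\gamma_* . \tag{C.2}
$$

*Integration.* The function $M$ is convex on each line parallel to $e$, so $\mathbb E[|\partial_eM|;|M|\le\theta]\le4\theta$. Conditioning on one coordinate, as in [20], we get from (2.1)
$$
\mathbb E\big[|\nabla'M|\mathbf 1\{|M|\le\theta\}\mid\langle z,e\rangle\big]\lesssim\theta\sqrt L .
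$$
The slab has probability at most $w$. Integrating (C.2) therefore gives
$$
\mathbb P(|M|\le\theta)\lesssim L^{3/2}w\theta+\frac{w\rho}{\gamma_*}+\frac1n\lesssim L^{9/4}\sqrt\rho+\frac1n\lesssim L^5\eta . \qquad∎
$$

### D Lower bounds

**Proof of Theorems 2.1(iii) and 3.1(iii).** The example uses the fluctuation of the omitted diagonal. Related examples under weak moment conditions appear in [13].

Let $\phi(X)$ equal $0$ with probability $1/2$ and $\pm\sqrt2$ with probability $1/4$ each. For $h=\phi\otimes\phi$ we have $Q\ge-1/2$ and $W=(R^2-N)/n$. Here $N$ is binomial$(n,1/2)$ and, given $N$, the variable $R$ is a sum of $N$ independent signs.

The event $\{N\ge n/2+\sqrt n,\ |R|<n^{1/4}\}$ has probability at least $cn^{-1/4}$, and on it $W<-1/2$. This proves Theorem 2.1(iii).

Now take $pr$ independent copies $\phi_{ja}$ of $\phi$, and set
$$
h_j=-r^{-1/2}\sum_{a\le r}\phi_{ja}\otimes\phi_{ja}.
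$$
Then $r_{4,j}=r$, $b\lesssim\sqrt L$ and $Q_j\le\sqrt r/2$. The events $\{W_j>\sqrt r/2\}$ are independent, and each has probability at least $(cn^{-1/4})^r$. ∎

**Proof of Theorem 3.2.** Let $p=m^2$ and $\lambda=\theta(\log m)^{-3/2}$, with $\theta>0$ fixed. Take independent Rademacher coordinates $\psi_{al}$ and $\phi_{a'}$. For $a,a'\le m$, put
$$
h_{aa'}=\sqrt{\frac{1-\lambda^2}N}\sum_{l\le N}\psi_{al}\otimes\psi_{al}+\lambda\,\phi_{a'}\otimes\phi_{a'} .
$$
These kernels are PSD and $b\lesssim\sqrt L$. If $N\ge\lambda^{-4}$, then $r_{4,\min}\ge\lambda^{-4}/2$, which exceeds $K\log^6p$ for small $\theta$.

Let $G_a$ be standardized $\chi_N^2$ variables and let $G'_a,\zeta_a$ be standard normals, all independent. In law,
$$
\sqrt2M_Q=\sqrt{1-\lambda^2}\max_aG_a+\frac\lambda{\sqrt2}\max_a(\zeta_a^2-1),
$$
$$
\sqrt2\max_jZ_j=\sqrt{1-\lambda^2}\max_aG'_a+\lambda\max_a\zeta_a .
$$
Choose $N=N(m)$ so large that $d_{\rm K}(\max_aG_a,\max_aG_a')\to0$, and multiply both expressions by $\sqrt{2\log m}$. After a common centering, the first terms converge to the Gumbel law. The second terms converge in probability to $2\theta$ and to $0$, respectively. The two limit laws are different. ∎

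### E Bootstrap and applications

**Proof of Theorem 4.1.** By Proposition B.3, each bound on $D(t)$ in Section C also holds for $W^\#$, at a fixed $t$, with probability $1-Cn^{-2}$. The distribution function $F$ of $M_Q$ is continuous. Apply the bound at the $i/n$-quantiles of $F$, $1\le i<n$, and use monotonicity. This gives the first assertion without studentization.

By (B.1), (B.2) and (B.3),
$$
\hat a_j^2-1\prec\sqrt L\,\varepsilon,\qquad W_j\prec L,\qquad W_j^\#\prec L .
$$
Studentization therefore moves both maxima by $\prec L^{3/2}\varepsilon$. By Markov's inequality, the conditional probability of the exceptional event is at most $1/n$, except on data of probability at most $1/n$. Theorem 2.2 gives $\omega(CL^{3/2}\varepsilon)\lesssim\mathcal E_n$.

Thus the distribution function of $\hat M$ is within $d=C\mathcal E_n$ of $F$. With probability $1-C/n$, so is the conditional distribution function of $\hat M^\#$. On that event, $\hat c_\alpha$ lies between the quantiles of $F$ of orders $1-\alpha\mp2d$, read as infinite when the order is outside $(0,1)$. The size bound follows.

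Finally, $F(c_0)\le1-c_0$. If $\alpha\le c_0/2$ and $d<c_0/4$, both quantiles exceed $c_0$. For PSD kernels the argument then needs only the bound for $t\ge0$ and (A.1). These allow $d=CL^{9/4}\eta$. ∎

**Proof of Corollary 5.1.** The kernels of the true hypotheses are canonical and PSD, with $b\le4/a_*$ after normalization. The critical value computed from all coordinates is at least the one computed from these kernels alone. Apply Theorem 4.1 to them. ∎

**Proof of Corollary 5.2.** By [1, Proposition 2.3], a canonical $U$-statistic of order $d$ with kernel bounded by one exceeds $(x/n)^{d/2}$ in absolute value with probability at most $C_de^{-c_dx}$. We may assume $L\le n$. The Hoeffding decomposition then gives
$$
\max_j|\tilde W_j-W_j|\le\frac{C_mL^{3/2}}{a_*\sqrt n}
$$
with probability at least $1-1/n$. Apply Theorem 2.1(i), with $b\le4/a_*$, and Theorem 2.2(ii). ∎

## References

1. Arcones, M. A. and Giné, E. (1993). Limit theorems for $U$-processes. *Ann. Probab.* **21**, 1494–1542.
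2. Cai, L. and Hu, Q. (2026). Approximation theorems for high-dimensional canonical $U$-statistics: Gaussian chaos and phase transition. arXiv:2609.20529.
3. Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* **41**, 2786–2819.
4. Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* **162**, 47–70.
5. Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* **45**, 2309–2352.
6. Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. *Ann. Statist.* **50**, 2562–2586.
7. Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
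8. Choudhary, A. and Kuchibhotla, A. K. (2026). On the Lévy concentration function of Gaussian quadratic forms with applications to second order $U$-statistics. arXiv:2606.25441.
9. Decker, C., Kong, D. and Volgushev, S. (2025). Simultaneous hypothesis testing for comparing many functional means. arXiv:2506.11889.
10. Dehling, H. and Mikosch, T. (1994). Random quadratic forms and the bootstrap for $U$-statistics. *J. Multivariate Anal.* **51**, 392–413.
11. Drton, M., Han, F. and Shi, H. (2020). High-dimensional consistent independence testing with maxima of rank correlations. *Ann. Statist.* **48**, 3206–3227.
12. Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3**, 100–118.
13. Huang, K. H. and Orbanz, P. (2024). Slow rates of approximation of $U$-statistics and $V$-statistics by quadratic forms of Gaussians. Preprint.
14. Imai, S. and Koike, Y. (2025). Gaussian approximation for high-dimensional $U$-statistics with size-dependent kernels. arXiv:2504.10866.
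15. Kane, D. M. (2011). The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. *Comput. Complexity* **20**, 389–412.
16. Klivans, A. R., O'Donnell, R. and Servedio, R. A. (2008). Learning geometric concepts via Gaussian surface area. *Proc. 49th FOCS*, 541–550.
17. Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
18. Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. *Lecture Notes in Math.* **1807**, 169–187.
19. Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22**, 1679–1706.
20. Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima. arXiv:2605.29066.
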